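\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathscr S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\Om}{\Omega}
\newcommand{\jx}{\langle\xi\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
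\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Finite-Time Blow-up and Global Regularity\\ in Nonlinear Poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the three-dimensional quasi-static Biot system with incompressible constituents, a clamped boundary, and a permeability that depends on the solid dilation and lies between two positive constants. Weak solutions are known to exist, but whether they are regular has remained open. We show that, in general, they are not. For every pair of Lam\'e parameters we construct a smooth heterogeneous permeability tensor and smooth loads under which a body initially at rest develops infinite pressure and dilation in finite time, at a point of an impermeable wall. The same singularity occurs for a smooth scalar law $k(\nabla\cdot\bu)$, with loads that are smooth before the singular time and subcritical in the sense of De Giorgi--Nash theory up to it. Conversely, for an impermeable boundary, we prove that weak solutions are H\"older continuous and unique if the permeability contrast is below a threshold, and that they are global strong solutions if the data are smooth. There is no restriction on the size of the data. The threshold is always finite, and it tends to infinity as $\mu/\lambda\to0$.
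\vskip.25cm
\noindent{\em 2020 AMS}: 35B44, 35B65, 35A02, 35M13, 74F10, 76S05
\end{abstract}

\section{Introduction}

Slow deformations of a saturated porous solid are described by Biot's equations \cite{biot}. When the fluid and the solid grains are incompressible, as is customarily assumed for soft tissue, the displacement $\bu$, the pore pressure $p$ and the dilation $\zeta=\nabla\cdot\bu$ satisfy
\begin{equation}\label{biot}
\begin{cases}
-\mu\Delta\bu-(\lambda+\mu)\nabla\zeta+\nabla p=\bF,\\
\zeta_t-\nabla\cdot[k\nabla p]=S.
\end{cases}
\end{equation}
Here $\lambda,\mu$ are the Lam\'e parameters, $\bF$ is a body force and $S$ is a fluid source. Deformation opens and closes pores, so the permeability $k$ depends on $\zeta$. In a heterogeneous material it also depends on position.

For constant $k$, the system is an implicit parabolic equation with a complete theory \cite{show}. For $k=k(\zeta)$, weak solutions were constructed in \cite{cao,bgsw,BW}, and then by a direct fixed point argument by Bociu, Muha and Webster \cite{BMW}. Uniqueness criteria in \cite{cao,BW,bcmw} require a bounded pressure gradient, which those constructions do not provide. Both \cite{BW} and \cite{BMW} identify the construction of strong solutions as the next step.

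There is good reason to expect regularity. If $\bF=0$, the divergence of the momentum equation shows that $p-(\lambda+2\mu)\zeta$ is harmonic. On a torus this function is constant in space. Then \eqref{biot} is a scalar uniformly parabolic equation, and the De Giorgi--Nash theorem gives global smoothness for every smooth, uniformly elliptic $k(x,\zeta)$. In a bounded domain the same observation gives interior regularity. At the boundary, however, the harmonic function is of the same order as $\zeta$ and depends on it nonlocally. Overshoots caused by this coupling are familiar from the Mandel--Cryer effect \cite{cryer}. The question is whether they can accumulate into a singularity.

\vskip.2cm
\noindent{\bf Main Contributions.} We prove that they can, however weak the coupling is. Swelling in a ring next to a clamped wall lowers the pressure at the center of the ring. The suction draws fluid inward and makes a smaller ring swell. We give an explicit self-similar motion in which this process runs through infinitely many scales in finite time. The motion has two monotonicity properties. First, the pressure increases along every ray from the center, which allows us to find a uniformly elliptic permeability that drives it. Second, the dilation increases in time at every point, which allows us to write that permeability as a function of position and dilation. We then show that such behavior requires the ratio of the largest to the smallest permeability to exceed a threshold.

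\vskip.1cm
\noindent{\bf In summary}, we obtain: (i) finite-time blow-up from smooth data for heterogeneous permeabilities; (ii) failure of the De Giorgi--Nash theorem for both the linear and the nonlinear system of \cite{BMW}, for all Lam\'e parameters; and (iii) below a critical contrast, H\"older continuity, uniqueness and global strong solvability for data of any size.

\section{Main Results and Discussion}

\subsection{PDE Model}

Let $\Om\subset\R^3$ be a bounded, connected, smooth domain. Its boundary $\Gamma$ has outward normal $\mathbf n$. It is divided into a relatively open drained part $\Gamma_D$, possibly empty, and an impermeable part $\Gamma_N$. We assume $\mu>0$ and $\lambda+\mu\ge0$, and set
$$\theta=\frac{\mu}{\lambda+2\mu}\in(0,1],\qquad \cE\bu=-\theta\Delta\bu-(1-\theta)\nabla(\nabla\cdot\bu).$$
Dividing $p$ and $\bF$ by $\lambda+2\mu$, and multiplying $k$ by it, we arrive at
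\begin{equation}\label{system}
\begin{cases}
\cE\bu+\nabla p=\bF,\qquad \zeta=\nabla\cdot\bu&\text{in }\Om\times(0,T),\\
\zeta_t-\nabla\cdot[k(x,\zeta)\nabla p]=S&\text{in }\Om\times(0,T),\\
\bu=\mathbf 0&\text{on }\Gamma\times(0,T),\\
k\nabla p\cdot\mathbf n=0&\text{on }\Gamma_N\times(0,T),\\
p=0&\text{on }\Gamma_D\times(0,T),\\
\zeta(0)=d_0&\text{in }\Om.
\end{cases}
\end{equation}
The system of \cite{BMW} is the case of a scalar $k=k(\zeta)$ and $\theta=1/3$.

\subsection{Notation and Function Spaces}

The norm and inner product of $L^2(\Om)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The orthogonal projection onto the mean-free subspace $L^2_0(\Om)$ is $\cP$. We put $\bV=H^1_0(\Om)^3$ and
$$V=\{\varphi\in H^1(\Om):\varphi|_{\Gamma_D}=0\}\ \text{ if }\Gamma_D\ne\emptyset,\qquad V=H^1(\Om)\cap L^2_0(\Om)\ \text{ if }\Gamma_D=\emptyset.$$
In an equation posed in $V'$, the symbol $\nabla\cdot G$ denotes the functional $\varphi\mapsto-(G,\nabla\varphi)$. Mixed norms are abbreviated as $L^2H^1$, $L^\infty L^2$ and so on, with time first. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ when also $b\lesssim a$. Throughout, $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

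\subsection{Statement of Results and Comparison with the Literature}

\begin{assumption}\label{Ak}
The permeability $k$ is a continuous map from $\overline\Om\times\R$ to the symmetric $3\times3$ matrices, and $k_1I\le k\le k_2I$ with $k_1>0$. We call $k_2/k_1$ its {\em contrast}. Scalar permeabilities are identified with multiples of $I$.
\end{assumption}

\begin{definition}[Weak Solution]
A weak solution of \eqref{system} is a pair $(\bu,p)\in L^2(0,T;\bV\times V)$ with $\zeta_t\in L^2(0,T;V')$, such that the two differential equations hold in $\bV'$ and $V'$ for a.e.~$t$, and $\zeta(0)=d_0$ in $V'$.
\end{definition}

By \cite[Theorem 2.4]{BMW}, a weak solution exists whenever
\begin{equation}\label{energydata}
d_0\in L^2_0(\Om),\qquad \bF\in H^1(0,T;\bV')\cap L^2(0,T;L^2(\Om)^3),\qquad S\in L^2(0,T;V').
\end{equation}
The proof there uses only the bounds on $k$ and the continuity of its Nemytskii operator, so it covers Assumption \ref{Ak}. As in \cite{BMW}, the body force can be removed by a translation. It then enters only through
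$$\phi=\nabla\cdot\cE^{-1}\bF,$$
and the effective fluid source is $S-\phi_t$; see \eqref{reduced}. This leads to the following class.

\begin{definition}[Subcritical Data]\label{subcrit}
Data satisfying \eqref{energydata} are {\em subcritical} if $\phi$ is H\"older continuous on $\overline\Om\times[0,T]$ and, for some $\nu>5$,
$$d_0-\phi(0)\in W^{1,\nu}(\Om),\qquad S-\phi_t=\nabla\cdot G\quad\text{with }G\in L^\nu(\Om\times(0,T)).$$
\end{definition}

The condition $\nu>5$ is the classical hypothesis of the parabolic De Giorgi--Nash theorem in three dimensions \cite{LSU}. Smooth data are subcritical. Our principal result is the following.

\begin{theorem}[Blow-up]\label{th:blow}
For every $\theta\in(0,1]$ there are $\Lambda_\theta<\infty$ and $\kappa>0$ with the following property. Suppose that $\Gamma_N$ contains a flat open patch. Let $x_*$ be a point of the patch, and let $T>0$. Then there exist $k\in C^\infty(\overline\Om\times\R)$, satisfying Assumption \ref{Ak} with contrast at most $\Lambda_\theta$, and subcritical data with $d_0=0$, such that \eqref{system} has exactly one weak solution. This solution and the data are smooth on $\overline\Om\times[0,T)$, and as $t\nearrow T$,
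\begin{equation}\label{rates}
\zeta(x_*,t)=\frac12\log\frac1{T-t}+O(1),\qquad p(x_*,t)=-\frac\kappa2\log\frac1{T-t}+O(1).
\end{equation}
Moreover, any one of the following can be arranged.
\begin{enumerate}
\item[(a)] $k(x,\zeta)=\cK(e^\zeta(x-x_*))$, where the smooth tensor $\cK$ equals $I$ outside a ball. The loads $\bF,S$ belong to $C^\infty(\overline\Om\times[0,T])$ and vanish near $(x_*,T)$.
\item[(b)] $k(x,\zeta)$ is scalar, $\bF$ is as in (a), and $S\in C^{\gamma}([0,T];C^m(\overline\Om))$ for all $\gamma<1/2$ and all $m$.
\item[(c)] $k=k(\zeta)$ is scalar and independent of $x$.
\end{enumerate}
\end{theorem}

Thus smooth data need not produce a global strong solution. The permeability in (a) is globally Lipschitz in $\zeta$. In all three cases $\|\nabla p(t)\|_{L^\infty}\approx(T-t)^{-1/2}$ near $T$, so the solution also leaves the uniqueness class $L^2(0,T;W^{1,\infty}(\Om))$ of \cite{BW}.

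The second theorem shows that a sufficiently large contrast is necessary.

\begin{theorem}[Global Regularity]\label{th:reg}
Let $\Gamma_D=\emptyset$. There are constants $\theta_0(\Om,\Lambda)>0$ and $\Lambda_0(\Om,\theta)>1$ with the following property. Let $k$ satisfy Assumption \ref{Ak} with contrast at most $\Lambda$, and suppose that
\begin{equation}\label{small}
\theta\le\theta_0(\Om,\Lambda)\qquad\text{or}\qquad\Lambda\le\Lambda_0(\Om,\theta).
\end{equation}
Then, for every $T>0$ and all subcritical data:
\begin{enumerate}
\item[(i)] For every weak solution, $p$ and $\zeta$ are H\"older continuous on $\overline\Om\times[0,T]$.
\item[(ii)] If $k\in C^1$, the weak solution is unique.
\item[(iii)] If $k\in C^1$ and the data are smooth, the solution is strong: for every $\delta>0$,
$$p\in L^\infty(\delta,T;H^2)\cap L^2(\delta,T;W^{2,6}),\qquad p_t,\ \zeta_t\in L^\infty(\delta,T;L^2)\cap L^2(\delta,T;H^1).$$
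\end{enumerate}
\end{theorem}

Part (iii) excludes $t=0$ because no compatibility condition is imposed on $d_0$. Theorem \ref{th:blow}(c) and Theorem \ref{th:reg}(i) together give a dichotomy for the permeability laws of \cite{BMW}.

\begin{corollary}[Critical Contrast]
Let $\Gamma_D=\emptyset$, and let $\Gamma$ contain a flat patch. Let $\Lambda_*(\theta)$ be the supremum of those $\Lambda$ such that, for every smooth scalar law $k(\zeta)$ of contrast at most $\Lambda$ and all subcritical data, every weak solution has bounded pressure and dilation. Then
$$1<\Lambda_*(\theta)<\infty\quad\text{for every }\theta\in(0,1],\qquad\lim_{\theta\to0}\Lambda_*(\theta)=\infty.$$
\end{corollary}

Taking $K(x,t)=k(x,\zeta(x,t))$ in Theorem \ref{th:blow}(b) settles the linear question as well.

\begin{corollary}
In the geometry of Theorem \ref{th:blow}, there is a scalar permeability $K(x,t)$, lying between two positive constants, for which the linear Biot system with $d_0=0$, smooth $\bF$ and H\"older continuous $S$ has an unbounded weak solution.
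\end{corollary}

The nonlinear theories in \cite{cao,bgsw,BW,BMW,bcmw,vDM} concern weak solutions. We know of no earlier construction of either singular solutions or large global strong solutions of \eqref{system} in three dimensions.

Several of our tools have a history. Choosing a singular solution first and the coefficients afterwards goes back to De Giorgi \cite{DG}. For parabolic systems this was done with self-similar solutions by Star\'a and John \cite{SJ} and by Mooney \cite{mooney}. Those examples prescribe the coupling between several unknowns. Here the coupling is fixed by isotropic elasticity, and only the diffusion coefficient of a single equation is at our disposal. The representation \eqref{vdef} is a form of the displacement potentials of McNamee and Gibson \cite{MG}. The harmonic structure of the pressure-to-dilation map is classical in the Cosserat problem \cite{SvW}. The proof of Theorem \ref{th:reg} uses Campanato's method \cite{camp} and an elementary parabolic version of Adams' trace inequality \cite{adams}.

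\subsection{Remarks on the Scope of the Results}

The three parts of Theorem \ref{th:blow} trade structure of the permeability against regularity of the loads at time $T$. In (c) the loads are subcritical, but they oscillate and are unbounded near $(x_*,T)$. We do not decide whether a law $k(\zeta)$ of large contrast can produce blow-up from loads that are smooth across $t=T$. Our laws are not required to be monotone in $\zeta$; see, however, Remark \ref{monotone}. The fully drained case $\Gamma_D=\Gamma$ is not treated.

\section{Operators and the Reduced Problem}

\noindent\underline{Pressure-to-Dilation Map}. Following \cite{show,BMW}, let $Bp=-\nabla\cdot\cE^{-1}\nabla p$, where $\cE:\bV\to\bV'$. This operator is self-adjoint on $L^2(\Om)$ and annihilates constants. Since $\|\nabla\cdot\bu\|\le\|\nabla\bu\|$ on $\bV$, we have $\|Bp\|^2\le(Bp,p)$. For a weak solution, $\zeta=Bp+\phi$ and
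\begin{equation}\label{reduced}
[Bp]_t-\nabla\cdot[k(x,Bp+\phi)\nabla p]=S-\phi_t,\qquad Bp(0)=d_0-\phi(0).
\end{equation}

\noindent\underline{Its Inverse}. For $z\in L^2(\Om)$, let $(\bw,\pi)\in\bV\times L^2_0(\Om)$ solve
\begin{equation}\label{stokes}
-\Delta\bw+\nabla\pi=0,\qquad\nabla\cdot\bw=\cP z,
\end{equation}
and set $\cT z=\pi-\cP z$. The operator $\cT$ depends only on $\Om$, and its values are harmonic. For $z\in L^2_0(\Om)$ we have $\cE\bw=-\nabla(z+\theta\cT z)$. Hence
$$M:=I+\theta\cT$$
is the inverse of $B$ on $L^2_0(\Om)$. By elliptic regularity for the Lam\'e and Stokes systems (see \cite{galdi} for the latter), $B$ and $\cT$ are bounded on $W^{m,\nu}(\Om)$ for $m\ge0$ and $1<\nu<\infty$.

\vskip.1cm
\noindent\underline{Energy Identity}. Suppose $w\in L^2(0,T;V)$, $[Bw]_t=\nabla\cdot J$ with $J\in L^2L^2$, and $Bw(0)=0$. Extend $w$ and $J$ by zero to $t<0$, mollify in time, and test with the mollified $w$. In the limit,
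\begin{equation}\label{energy}
(Bw(t),w(t))=-2\int_0^t(J,\nabla w)\qquad\text{for a.e. }t.
\end{equation}
In particular, the linear problem with a given measurable, uniformly elliptic permeability has at most one weak solution, as was shown in \cite{BMW}. We also need the weak-strong uniqueness principle of \cite{BW,bcmw} in the following form.

\begin{lemma}\label{ws}
Let $k\in C^1$ satisfy Assumption \ref{Ak}. A weak solution that is smooth on $\overline\Om\times[0,T)$ is the only weak solution with its data.
\end{lemma}

\begin{proof}
Let $p_1$ be the smooth pressure, let $p_2$ be another, and put $w=p_1-p_2$. Apply \eqref{energy} with
$$J=k(x,\zeta_2)\nabla w+[k(x,\zeta_1)-k(x,\zeta_2)]\nabla p_1.$$
On $[0,T']$ with $T'<T$, the functions $\zeta_1$, $\nabla p_1$ and $k$ are bounded, so the last term is at most $C|Bw|$. Thus $\|Bw(t)\|^2\lesssim\int_0^t\|Bw\|^2$. Hence $Bw=0$, and then $\nabla w=0$.
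\end{proof}

\section{A Self-Similar Swelling Motion}

Let $\HH=\{\xi=(\xi',y):y\ge0\}$, and let $\Sp$ be the closed upper unit hemisphere. We write $\rho=|\xi|$, $\omega=\xi/\rho$ and $\jx=(1+\rho^2)^{1/2}$. In this section and the next, the singular point is $(x,t)=(0,0)$, and
$$\cQ=\big(\HH\times(-\infty,0]\big)\setminus\{(0,0)\},\qquad\xi=\frac{x}{\sqrt{-t}},\qquad d=(|x|^2-t)^{1/2}.$$

Let $\sS^m$ consist of those $h\in C^\infty(\HH)$ for which $(-t)^{m/2}h(x/\sqrt{-t})$ extends smoothly to $\cQ$. Equivalently, $\rho^{-m}h(\rho\omega)$ is a smooth function of $(\omega,\rho^{-2})\in\Sp\times[0,1]$. Such functions satisfy $|\nabla^jh|\lesssim\jx^{m-j}$. Orders add under multiplication and drop by one under differentiation. A smooth function of an element of $\sS^0$ lies in $\sS^0$. Also, $y\in\sS^1$ and $\jx^m\in\sS^m$.

\subsection{The Profile}

We begin with the profiles of $\bu_t$, $\zeta_t$ and $p_t$.

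\begin{proposition}\label{profile}
For every $\theta\in(0,1]$ there exist $\bv\in(\sS^{-1})^3$ and axisymmetric $f,q\in\sS^{-2}$ such that
\begin{gather}
\cE\bv+\nabla q=0,\quad\nabla\cdot\bv=f\quad\text{in }\HH,\qquad\bv=\mathbf 0,\quad\partial_yq=0\quad\text{on }\partial\HH,\label{P1}\\
f\approx\jx^{-2},\qquad q-q(0)\gtrsim\min\{1,\rho^2\}.\label{P2}
\end{gather}
\end{proposition}

\begin{proof}
\underline{Step 1: Potentials}. Let $W$ be harmonic, and suppose that $U=0$ and $U_y=W$ on $\partial\HH$. Put
\begin{equation}\label{vdef}
\bv=\nabla U+y\nabla W-W\mathbf e_3,\qquad\eta=2W_y,\qquad f=\Delta U,\qquad q=f+\theta\eta.
\end{equation}
Then $\bv$ vanishes on $\partial\HH$, $\nabla\cdot\bv=f$, and $\Delta\bv=\nabla(f+\eta)$. Hence $\cE\bv=-\nabla q$. It remains to choose $W\in\sS^{-1}$ and $U\in\sS^0$ so that \eqref{P2} and the Neumann condition hold.

\vskip.1cm
\noindent\underline{Step 2: The harmonic potential}. Take radial, nonnegative $g_0,g_1\in C_c^\infty(\R^2)$ such that $g_0(0)=1$, $g_0\le(1-|\xi'|^2)_+$, and $g_1\not\equiv0$ is supported in $\{1<|\xi'|<2\}$. Let $g=Lg_1-g_0$ and
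$$W(\xi)=-\frac1{4\pi}\int_{\R^2}\frac{g(z')}{|\xi-(z',0)|}\,dz'.$$
Fix $L$ so large that $-W\ge c_0\jx^{-1}$ for some $c_0>0$. The function $W$ is smooth on $\HH$, and
$$(-t)^{-1/2}W(x/\sqrt{-t})=-\frac1{4\pi}\int_{\R^2}\frac{g(z')}{|x-\sqrt{-t}\,(z',0)|}\,dz'.$$
Near $t=0$, for $x\neq0$, the right side is a smooth even function of $\sqrt{-t}$, because $g$ is even. It is therefore smooth in $t$ \cite{whitney}, and $W\in\sS^{-1}$.

The function $\eta+1$ is the Poisson extension of $g+1\ge\min\{1,|\xi'|^2\}$. By Hopf's lemma and the decay of $\eta$,
\begin{equation}\label{eta}
\eta(0)=-1,\qquad\eta+1\gtrsim y/\jx\ \text{ on }\HH,\qquad\eta+1\gtrsim1\ \text{ for }\rho\ge1.
\end{equation}
Set $s=-yW\in\sS^0$. Then $s\approx y/\jx$, $\Delta s=-\eta$ and $s_y=-W-y\eta/2$. In particular, $|\nabla s|\approx\jx^{-1}$ where $s$ is small. At every point, either $\eta\ge c_0\jx^{-2}$ or $s_y\ge\frac12c_0\jx^{-1}$. Consequently, for all large $N$,
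\begin{equation}\label{alt}
\tfrac N5|\nabla s|^2+\eta\gtrsim\jx^{-2}.
\end{equation}

\noindent\underline{Step 3: The subharmonic potential}. Let $\sigma=Ns$ and $e=N^{-1}\jx^{-2}$. Let
$$\psi(\sigma)=(1+\sigma+\sigma^2/2)\exp(-\sigma),\qquad\text{so that}\qquad-\psi'(\sigma)=\tfrac12\sigma^2\exp(-\sigma).$$
Define $b_0\in\sS^{-2}$ and $b_1\in\sS^{-3}$ by $2b_0=e-\eta$ and $6b_1=-4\partial_yb_0-\theta\eta_y$, and put
$$U=-\frac1N\int_0^{\sigma}\psi+\chi(\sigma)\,(b_0y^2+b_1y^3)\in\sS^0.$$
This function has the required boundary values. The Laplacian of its first term is
$$-N\psi'(\sigma)|\nabla s|^2+\psi(\sigma)\eta.$$
The second term is supported where $y\lesssim\jx/N$, so its Laplacian is $O(\jx^{-2})$ uniformly in $N$. For $\sigma\le1$ that Laplacian equals $e-\eta-\theta y\eta_y+O(y^2\jx^{-4})$. We now verify \eqref{P2} for large $N$. Constants are independent of $N$ unless indicated.

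\vskip.1cm
\noindent\underline{Step 4: The region $\sigma\le1$}. Here $y\approx\sigma\jx/N$ and $|\psi-1|\le\sigma^3$. By Taylor's formula, $\eta-y\eta_y=g(\xi')+O(y^2\jx^{-4})$. Therefore
$$f=e-\theta y\eta_y+E_1,\qquad q=e+\theta g(\xi')+E_2,\qquad E_1\approx E_2\approx N\sigma^2\jx^{-2}.$$
It follows that $\partial_yq=0$ on $\partial\HH$ and that $q(0)=N^{-1}-\theta$. For large $N$ we also obtain
$$\jx^2f\ge\frac1N-\frac{C\sigma}N+cN\sigma^2\ge\frac1{2N},$$
$$q-q(0)\ge\theta\min\{1,|\xi'|^2\}+\frac{cN\sigma^2}{\jx^2}-\frac{\rho^2}{N\jx^2}\gtrsim\min\{1,\rho^2\}.$$
The last step uses $\sigma\gtrsim y$ when $\rho\le1$, and $|\xi'|\ge1/2$ when $\rho\ge1$.

\vskip.1cm
\noindent\underline{Step 5: The region $\sigma\ge1$}. By \eqref{eta}, there is $\sigma_0\ge2$, independent of $N$, such that $\theta(\eta+1)\ge2/N$ wherever $\sigma\ge\sigma_0$ or $\rho\ge1$. For $1\le\sigma\le\sigma_0$ and large $N$, the term $-N\psi'|\nabla s|^2$ dominates, and $f\gtrsim N\jx^{-2}$. For $\sigma\ge2$ we use $-\psi'\ge\psi/5$, inequality \eqref{alt}, and the boundedness of $s$. These give $f\ge c_N\jx^{-2}$ with $c_N>0$. Finally,
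$$q-q(0)=f+\theta(\eta+1)-1/N.$$
The first two terms are nonnegative, and at each point of the region one of them is at least $2/N$. Hence $q-q(0)\ge1/N$. Fixing $N$ completes the proof.
\end{proof}

\subsection{Integration in Time}

Multiply the profile by a positive constant so that $f(0)=1/2$. Since $q$ tends to zero at infinity, \eqref{P2} gives $\kappa:=-2q(0)>0$. Define
\begin{gather*}
Z(\xi)=2\int_0^1\frac{f(\tau\xi)-f(0)}\tau\,d\tau,\qquad P(\xi)=2\int_0^1\frac{q(\tau\xi)-q(0)}\tau\,d\tau,\\
\mathbf U(\xi)=2\int_0^1\frac{\bv(\tau\xi)-\tau\nabla\bv(0)\xi}{\tau^2}\,d\tau,
\end{gather*}
and, for $t<0$,
\begin{equation}\label{star}
\begin{gathered}
\bu^*=\sqrt{-t}\,\mathbf U(\xi)-\log(-t)\,\nabla\bv(0)x,\\
\zeta^*=Z(\xi)-\tfrac12\log(-t),\qquad p^*=P(\xi)+\tfrac\kappa2\log(-t).
\end{gathered}
\end{equation}
Differentiating under the integrals and using \eqref{P1}, we find
\begin{equation}\label{stareq}
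\cE\bu^*+\nabla p^*=0,\quad\nabla\cdot\bu^*=\zeta^*\quad\text{in }\HH,\qquad\bu^*=\mathbf 0,\quad\partial_yp^*=0\quad\text{on }\partial\HH,
\end{equation}
as well as
$$\bu_t^*=(-t)^{-1/2}\bv(\xi),\qquad\zeta^*_t=(-t)^{-1}f(\xi),\qquad p_t^*=(-t)^{-1}q(\xi).$$
These time derivatives are smooth on $\cQ$. Hence so are $\bu^*,\zeta^*,p^*$, and in particular $\nabla P\in(\sS^{-1})^3$. By parabolic homogeneity and \eqref{P2},
\begin{equation}\label{starbounds}
\zeta^*=-\log d+O(1),\qquad p^*=\kappa\log d+O(1),\qquad\zeta_t^*\approx d^{-2},\qquad|\nabla\zeta^*|+|\nabla p^*|\lesssim d^{-1}.
\end{equation}
Axisymmetry and the Neumann condition give $\nabla q(0)=0$. Thus
\begin{equation}\label{radial}
\xi\cdot\nabla P=2(q-q(0))\gtrsim\min\{1,\rho^2\},\qquad\nabla P(0)=0,\qquad\nabla^2P(0)>0.
\end{equation}
The mass balance $\zeta_t^*=\nabla\cdot[A(\xi)\nabla p^*]$ is equivalent to
\begin{equation}\label{Aeq}
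\nabla\cdot[A\nabla P]=f.
\end{equation}

\section{Construction of the Permeability: Proof of Theorem \ref{th:blow}}

\subsection{Two Reductions}\label{reductions}

\noindent\underline{Dilation as a Time Variable}. By \eqref{starbounds}, the map $(x,t)\mapsto(x,\zeta^*(x,t))$ is a diffeomorphism of $\cQ$ onto the closed set
$$\Sigma=\{(x,z)\in\HH\times\R:\ z\le\zeta^*(x,0)\},\qquad\text{where }\zeta^*(0,0):=+\infty.$$
Hence every smooth function on $\cQ$ can be written as $k(x,\zeta^*(x,t))$, for a unique smooth $k$ on $\Sigma$.

\vskip.1cm
\noindent\underline{Localization}. Shift the time interval to $[-T,0]$, and place $x_*$ at the origin. Choose $r_1\le1/3$ with $2r_1^2<T$ so that, within $B_{3r_1}$, the set $\overline\Om$ coincides with $\HH$ and $\Gamma$ coincides with $\Gamma_N$. Set
$$(\bu^\circ,p^\circ)=\chi(d^2/r_1^2)\,(\bu^*,p^*),\qquad\zeta^\circ=\nabla\cdot\bu^\circ.$$
This pair vanishes near $t=-T$. It satisfies $\bu^\circ=\mathbf 0$ and $\partial_{\mathbf n}p^\circ=0$ on $\Gamma$, and $p^\circ=0$ on $\Gamma_D$. If $\Gamma_D=\emptyset$, we subtract from $p^\circ$ its spatial mean, which is bounded in $t$.

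Let $k$ be a smooth permeability with $k\mathbf e_3\parallel\mathbf e_3$ on $\Gamma\cap B_{3r_1}$. Then the no-flux condition holds. Define
\begin{equation}\label{loads}
\bF^\circ=\cE\bu^\circ+\nabla p^\circ,\qquad S^\circ=\zeta_t^\circ-\nabla\cdot[k(x,\zeta^\circ)\nabla p^\circ].
\end{equation}
Both are smooth on $\overline\Om\times[-T,0]$ away from $(0,0)$. By \eqref{stareq}, $\bF^\circ$ vanishes near $(0,0)$. Since $d^{-1}\in L^\infty L^2$, the pair $(\bu^\circ,p^\circ)$ is a weak solution with these loads. It is unique by Lemma \ref{ws}, and it satisfies \eqref{rates}. For parts (a) and (b), it therefore remains to choose $k$ and to examine $S^\circ$ near $(0,0)$.

\subsection{Smooth Loads: Part (a)}

\begin{lemma}\label{tensor}
Equation \eqref{Aeq} has a symmetric, uniformly positive definite solution $A$, with entries in $\sS^0$, such that $A\mathbf e_3\parallel\mathbf e_3$ on $\partial\HH$.
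\end{lemma}

\begin{proof}
Let $j(\xi)=\int_0^1\tau^2f(\tau\xi)\,d\tau\approx\jx^{-2}$. The radial field $J_0=j\xi$ has divergence $f$. For $\rho\ge1$, write $\rho^2f=f_0(\omega)+\rho^{-2}f_1(\omega,\rho^{-2})$ with $f_0,f_1$ smooth. Integration in $\rho$ gives
$$\rho^3j=\mathfrak m(\omega)+\rho f_0(\omega)-\rho^{-1}\int_0^1f_1(\omega,\tau^2\rho^{-2})\,d\tau$$
for a smooth function $\mathfrak m$. Only this first term keeps $J_0$ out of $(\sS^{-1})^3$, and we now remove it.

The fields $J_0$ and $\bv$ have the same divergence and are tangent to $\partial\HH$. They therefore have the same flux through $\rho\Sp$. The flux of $\bv$ is $\rho$ times a smooth function of $\rho^{-2}$, so its expansion has no constant term. Hence $\int_\Sp\mathfrak m=0$, and we can solve the Neumann problem $\Delta_\Sp\varphi=\mathfrak m$. With $h(\rho)=1-\chi(\rho/R)$, the field
$$J_1=h\,\rho^{-2}\,\mathfrak m\,\omega-h'\rho^{-1}\nabla_\Sp\varphi$$
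is divergence free and tangent to $\partial\HH$. It is supported in $\{\rho\ge R\}$, and it is $O(\rho^{-2})$ uniformly in $R$. Put $J=J_0-J_1\in(\sS^{-1})^3$. For large $R$, \eqref{radial} gives $J\cdot\nabla P\gtrsim\rho^2\jx^{-4}$.

We now solve $A\nabla P=J$. Away from the origin, take
$$A=\frac{J\otimes J}{J\cdot\nabla P}+I-\frac{\nabla P\otimes\nabla P}{|\nabla P|^2}.$$
For $\rho\ge1$ we have $|J|\approx|\nabla P|\approx\rho^{-1}$ and $J\cdot\nabla P\approx\rho^{-2}$. Thus this matrix is uniformly positive definite and has the behavior at infinity required of $\sS^0$. Near the origin, $\nabla P=H\xi$ with $H=\int_0^1\nabla^2P(\tau\xi)\,d\tau>0$, and we take $A=jH^{-1}$. Join the two choices by a partition of unity. Both have $\mathbf e_3$ as an eigenvector on $\partial\HH$, since $J\cdot\mathbf e_3=\partial_yP=0$ there.
\end{proof}

Write $A(x/\sqrt{-t})=k(x,\zeta^*(x,t))$ with $k$ smooth on $\Sigma$. Since $\zeta^*(\tau x,\tau^2t)=\zeta^*(x,t)-\log\tau$, we have $k(\tau x,z-\log\tau)=k(x,z)$. Hence
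$$k(x,z)=\cK(e^zx),\qquad\text{where }\cK=k(\cdot,0).$$
The tensor $\cK$ is defined on $\{\rho\omega:\rho\le\exp\zeta^*(\omega,0)\}$, a compact manifold with corners. Extend it smoothly to a neighborhood in $\R^3$ \cite{seeley}. The entries $\cK_{13}$ and $\cK_{23}$ are $y$ times smooth functions, and we extend them in that form. Then use a cutoff to interpolate with $I$, within the set where the extension is positive definite. The resulting $k$ satisfies Assumption \ref{Ak}, with a contrast depending only on $\theta$. By \eqref{Aeq}, $S^\circ$ vanishes near $(0,0)$. This proves (a).

\subsection{Scalar Permeability: Part (b)}

For scalar $A=a$, equation \eqref{Aeq} is a transport equation along $\nabla P$. At infinity,
\begin{equation}\label{Pinf}
P=\kappa\log\rho+\Pi(\omega)+O(\rho^{-2}),\qquad\Pi(\omega)=P(\omega)+2\int_1^\infty q(\rho\omega)\frac{d\rho}\rho,
\end{equation}
and the remainder bound persists under differentiation in $\log\rho$ and $\omega$. A sharp maximum of $\Pi$ would focus the flux and make $a$ unbounded. We therefore flatten the critical points of $\Pi$ first.

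\begin{lemma}\label{flat}
The profile can be chosen so that $\nabla_\Sp^2\Pi=0$ wherever $\nabla_\Sp\Pi=0$.
\end{lemma}

\begin{proof}
Fix a smooth step function that equals $0$ on $[0,\frac13]$, equals $1$ on $[\frac23,1]$, and has positive derivative in between. Divide the range of the polar angle into $n$ equal intervals. Let $I_n$ be the linear operator that interpolates an axisymmetric function between consecutive nodes using this step. Each interpolant is constant near the pole and the equator, and its Hessian vanishes at its critical points.

Let $Y=3\omega_3^2-1$. For large $n$ we can choose $\tau_n\to0$ so that
$$D_n=I_n(\Pi+\tau_nY)-\Pi$$
is orthogonal to $Y$. Then $D_n\to0$ uniformly, and $D_n$ has zero normal derivative on the equator. The axisymmetric Neumann kernel of $\Delta_\Sp+6$ is spanned by $Y$, and $Y=-1$ on the equator. Hence there is a smooth axisymmetric $\Phi$ with
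$$(\Delta_\Sp+6)\Phi=D_n,\qquad\Phi=\partial_{\mathbf n}\Phi=0\ \text{ on }\partial\Sp,\qquad\|\Phi\|_{L^\infty}+\|\Delta_\Sp\Phi\|_{L^\infty}\lesssim\|D_n\|_{L^\infty}.$$

Take $h\in C_c^\infty(1,2)$ with $2\int h\rho^{-3}d\rho=1$, and add $h(\rho)\Phi(\omega)$ to $U$ in \eqref{vdef}. Both $f$ and $q$ change by $\Delta(h\Phi)$. This change is supported in $\{1<\rho<2\}$, is uniformly small, and has zero normal derivative on $\partial\HH$. Thus \eqref{P1} and \eqref{P2} persist for large $n$, and $f(0)$, $q(0)$ are unchanged. Integration by parts gives
$$2\int_1^2\Delta(h\Phi)\frac{d\rho}\rho=(\Delta_\Sp+6)\Phi=D_n.$$
So $\Pi$ is replaced by $I_n(\Pi+\tau_nY)$.
\end{proof}

\begin{lemma}\label{scalar}
For this profile, \eqref{Aeq} has a scalar solution $a\in C^\infty(\HH)$ with $a\approx1$. Moreover, there is $a_\infty\in C^\infty(\Sp)$ such that $b=a-a_\infty(\omega)$ satisfies
\begin{equation}\label{bdecay}
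|\nabla^mb|\le C_{m,\beta}\,\rho^{-\beta-m}\qquad(\rho\ge1,\ m\ge0,\ 0\le\beta<1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_\tau$ be the flow of $-\nabla P$. It preserves $\HH$. By \eqref{radial}, it converges to the origin exponentially, locally uniformly and together with all its derivatives. Since $\Delta P(0)>0$, the formula
$$a(\xi)=\int_0^\infty f(\Xi_\tau\xi)\exp\Big(-\int_0^\tau\Delta P(\Xi_{\tau'}\xi)\,d\tau'\Big)d\tau$$
defines a smooth positive function. It solves $\nabla P\cdot\nabla a+a\Delta P=f$.

To study large $\rho$, put $\ell=\log\rho$. Let $D$ be the covariant derivative on the cylinder $\R\times\Sp$, and let $X$ be the gradient of $P$ there. The equation becomes
\begin{equation}\label{transport}
Xa+\mathsf c\,a=\rho^2f\approx1,\qquad\mathsf c=\rho^2\Delta P.
\end{equation}
By \eqref{Pinf}, up to errors that are $O(e^{-2\ell})$ with all their derivatives,
$$X=\kappa\partial_\ell+\nabla_\Sp\Pi,\qquad\mathsf c=\kappa+\Delta_\Sp\Pi,\qquad\rho^2f=f_0(\omega).$$

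We claim that if $0\le\beta<1$ and a smooth tensor field $w$ satisfies
\begin{equation}\label{claim}
|D_Xw+\kappa w|\le C\big(|\nabla^2_\Sp\Pi|+e^{-2\ell}\big)|w|+Ce^{-\beta\ell}\qquad(\ell\ge0),
\end{equation}
then $|w|\lesssim e^{-\beta\ell}$. Indeed, along trajectories of $X$, the function $\varrho=e^{\beta\ell-L\Pi}|w|$ obeys
$$X\varrho\le-\big[\kappa(1-\beta)+L|\nabla_\Sp\Pi|^2-C|\nabla_\Sp^2\Pi|-C_Le^{-2\ell}\big]\varrho+C_L.$$
By Lemma \ref{flat} and compactness, we can choose $L$, and then $\ell_0$, so that the bracket is at least $\kappa(1-\beta)/2$ for $\ell\ge\ell_0$. Every point with $\ell\ge\ell_0$ lies on a trajectory issuing from $\{\ell=\ell_0\}$. Thus $\varrho$ is bounded, which proves the claim.

Now apply $D^m$ to \eqref{transport}. The commutator of $D^m$ with $X$ contributes at most $C_m|DX||D^ma|$, together with derivatives of $a$ of lower order. Also, $|DX|\lesssim|\nabla_\Sp^2\Pi|+e^{-2\ell}$. By induction on $m$, the tensor $D^ma$ satisfies \eqref{claim} with $\beta=0$, and so it is bounded. Next, $\partial_\ell a$ solves \eqref{transport} with a right side that is $O(e^{-2\ell})$ with all its derivatives. The same induction gives $|D^m\partial_\ell a|\lesssim e^{-\beta\ell}$ for every $\beta<1$. Integration in $\ell$ yields \eqref{bdecay}. Finally, \eqref{transport} gives $Xa\ge c-Ca$ with $c>0$, which bounds $a$ from below.
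\end{proof}

From now on we write $a(x,t)=a(x/\sqrt{-t})$, and likewise for $b$. Define
$$\tilde a=a-\chi(-te^{1/|x|})\,b.$$
For $t<0$ this function equals $a$ near $x=0$. For $x\ne0$ it equals $a_\infty(x/|x|)$ near $t=0$. It is thus smooth on $\cQ$, and it lies between $\inf a$ and $\sup a$. Write $\tilde a=k(x,\zeta^*)$ on $\Sigma$, and set $k=a_\infty(x/|x|)$ outside $\Sigma$. This defines a smooth function on $\HH\times\R$. Interpolating with a constant in $\{2r_1<|x|<3r_1\}$ gives a permeability on $\overline\Om\times\R$.

Near $(0,0)$ we have
$$S^\circ=\nabla\cdot\big[\chi(-te^{1/|x|})\,b\,\nabla p^*\big].$$
On the support of this expression, $\rho\ge1$ and $|x|^{-1}\le\log(2/|t|)$. By \eqref{bdecay}, for every $m$ and $\beta<1$,
$$|\nabla^mS^\circ|+|t\,\partial_t\nabla^mS^\circ|\lesssim|t|^{\beta/2}|x|^{-C_m}\lesssim|t|^{\beta/2}\big(\log(2/|t|)\big)^{C_m}.$$
This gives the stated H\"older regularity in time, and proves (b).

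\subsection{Homogeneous Permeability: Part (c)}

We keep the pressure $p^\circ$ of part (b). We perturb the dilation by a small H\"older continuous function, so that a fixed oscillating law takes the required values outside a thin set. Choose $c_1,c_2$ with $[c_1-c_2,c_1+c_2]=[\frac12\inf a,\,2\sup a]$, and let
$$k(z)=c_1+c_2\sin(2\pi e^{3z}).$$

\noindent\underline{The Target Values}. Let $\hat a(x,t)=a(x,t-|x|^4)$. Lemma \ref{scalar} gives $|ta_t|+d|\nabla a|\lesssim1$. Hence, for $d\le1$,
\begin{equation}\label{ahat}
|\hat a_t|+|\nabla\hat a|\lesssim d^{-4},\qquad|\hat a-\tilde a|\lesssim\min\{1,|x|^4/|t|\}.
\end{equation}

\noindent\underline{The Perturbed Dilation}. Choose a smooth nondecreasing function $\mathsf m$ on $[2,\infty)$ such that, for each integer $n\ge2$,
$$\mathsf m=n\ \text{ on }[n,n+1-n^{-1/4}],\qquad\mathsf m'\lesssim n^{1/4}\ \text{ on }[n,n+1].$$
Put $\varpi=e^{3\zeta^*}\approx d^{-3}$. For small $d$, define $\hat\zeta$ by
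$$e^{3\hat\zeta}=\mathsf m(\varpi)+\frac1{2\pi}\arcsin\frac{\hat a-c_1}{c_2}.$$
Then $k(\hat\zeta)=\hat a$ outside the set $E$ on which $\varpi$ lies in one of the intervals $(n+1-n^{-1/4},n+1)$.

Consider the shell $\cQ_r=\{r\le d\le2r\}$. There $\varpi$ meets $O(r^{-3})$ of these intervals, each of length $O(r^{3/4})$, and $\varpi_t\approx r^{-5}$ by \eqref{starbounds}. Integrating first in $t$ and then in $x$ gives
\begin{equation}\label{thin}
|E\cap\cQ_r|\lesssim r^{23/4}.
\end{equation}
By \eqref{starbounds} and \eqref{ahat}, the difference $\hat\phi=\hat\zeta-\zeta^*$ satisfies
$$|\hat\phi|\lesssim d^3,\qquad|\hat\phi_t|+|\nabla\hat\phi|\lesssim d^{-2}\big(1+d^{-3/4}\mathbf 1_E\big).$$
In particular its gradient is $O(d^{-3})$, so $\hat\phi$ is H\"older continuous with exponent $1/2$. By \eqref{thin}, the integral of $|\hat\phi_t|^2+|\nabla\hat\phi|^2$ over $\cQ_r$ is $O(r^{1/4})$. Summing over dyadic $r$, we see that $\hat\phi$ belongs to $H^1$ in space-time.

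Multiply $\hat\phi$ by a cutoff equal to $1$ near $(0,0)$. Then make its spatial mean zero by subtracting a time-dependent multiple of a fixed function in $C_c^\infty(\Om)$. The result, $\phi_1$, is H\"older continuous, lies in $H^1(\Om\times(-T,0))$, and is smooth for $t<0$.

\vskip.1cm
\noindent\underline{The Loads}. Let $\bw$ solve \eqref{stokes} with $z=\phi_1$. Put $\bu=\bu^\circ+\bw$ and $p=p^\circ$, so that $\zeta=\zeta^\circ+\phi_1$. Define $\bF$ and $S$ by \eqref{system}, with the law $k(\zeta)$. They are smooth for $t<0$. We have $\bF=\bF^\circ-\nabla M\phi_1$, which satisfies \eqref{energydata}. Also $\phi=\phi^\circ+\phi_1$, where $\phi^\circ=\nabla\cdot\cE^{-1}\bF^\circ$ is smooth.

Let $S^\circ$ be the source from part (b), and let $k^\circ$ be the permeability from part (b) evaluated at $(x,\zeta^\circ)$. Then
$$S-\phi_t=S^\circ-\phi^\circ_t+\nabla\cdot G,\qquad G=[k^\circ-k(\zeta)]\nabla p^\circ.$$
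The function $S^\circ-\phi_t^\circ$ is bounded and mean-free. Solving a Neumann problem writes it as the divergence of a bounded field. The field $G$ is bounded away from $(0,0)$. By \eqref{starbounds}, \eqref{ahat} and \eqref{thin},
$$\int_{\cQ_r}|G|^\nu\lesssim r^{-\nu}\big(r^7+r^{23/4}\big).$$
So $G\in L^\nu$ for $\nu=11/2$, and the data are subcritical. Uniqueness follows from Lemma \ref{ws}, and \eqref{rates} holds because $\phi_1$ is bounded. The proof of Theorem \ref{th:blow} is complete.\qed

\begin{remark}\label{monotone}
A weaker conclusion holds for monotone laws, such as a truncated Carman--Kozeny law. Suppose $k$ is smooth and $k'>0$ on an interval over which $k$ grows by a factor larger than $\sup a/\inf a$. After rescaling time, we may take $\hat\zeta=k^{-1}(\hat a)$ above. By \eqref{bdecay} with $\beta>1/2$, the function $\hat\phi$ still lies in $H^1$. The pressure then blows up for data that satisfy every condition of Definition \ref{subcrit} except the H\"older continuity of $\phi$. The estimates for the pressure in Theorem \ref{th:reg}(i) do not use that condition.
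\end{remark}

\section{Estimates Below the Threshold: Proof of Theorem \ref{th:reg}}

Now $\Gamma_D=\emptyset$. After rescaling time, we may assume $k_1=1$. Let $A(x,t)$ be measurable and symmetric, with $I\le A\le\Lambda I$. We treat \eqref{reduced} as a perturbation of one of the two problems
\begin{equation}\label{models}
\text{(I)}\quad z_t=\nabla\cdot[A\nabla z+G],\qquad\qquad\text{(II)}\quad z_t=\nabla\cdot[\nabla Mz+G],
\end{equation}
with $z(0)=0$. Each has a unique solution $z\in L^2(0,T;V)$ for $G\in L^2L^2$. Constants may depend on $(\Om,\Lambda)$ for (I), and on $(\Om,\theta)$ for (II). Functions are extended by zero to $t<0$.

\subsection{Linear Estimates in Campanato Spaces}

Fix a small $r_0=r_0(\Om)\le1$. For $x_0\in\overline\Om$ and $t_0\le T$, let $\Om_r=\Om\cap B_r(x_0)$ and $Q_r=\Om_r\times(t_0-r^2,t_0)$. Write $z_{\Om_r}$ for the spatial mean over $\Om_r$, and put
$$\Theta_r(z)=\operatorname*{ess\,sup}_{t_0-r^2<t<t_0}\|z-z_{\Om_r}\|_{L^2(\Om_r)}+\|\nabla z\|_{L^2(Q_r)}.$$
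For $0<\alpha\le1/4$, let $\cX\subset L^2(0,T;V)$ and $\cY\subset L^2L^2$ be the Banach spaces with norms
$$\|z\|_\cX=\sup r^{-3/2-\alpha}\,\Theta_r(z),\qquad\|G\|_\cY=\sup r^{-3/2-\alpha}\|G\|_{L^2(Q_r)}.$$
The suprema are over $x_0$, $t_0$ and $r\le r_0$. Campanato's criterion gives $\cX\subset L^\infty(0,T;C^\alpha(\overline\Om))$. H\"older's inequality gives $L^\nu\subset\cY$ when $\alpha\le1-5/\nu$.

\begin{lemma}\label{Tbound}
We have $\|\cT z\|_\cX\le C(\Om)\|z\|_\cX$.
\end{lemma}

\begin{proof}
Let $\|z\|_\cX=1$, and fix $Q_r$. Take a dyadic partition of unity $(\varphi_j)$, with $\varphi_0$ supported in $B_{4r}(x_0)$ and $\varphi_j$ supported in $B_{2^{j+2}r}(x_0)\setminus B_{2^jr}(x_0)$ for $j\geq1$. Put $z_j=\varphi_j(z-z_{\Om_r})$. Comparing the means over successive balls gives
$$\|z_j(t)\|\lesssim(1+j)(2^jr)^{3/2+\alpha}.$$
Let $(\bw_j,\pi_j)$ solve \eqref{stokes} with datum $z_j$, so that $\cT z+z=\sum_j\pi_j$.

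The $L^2$ and $H^1$ bounds for \eqref{stokes} give $\Theta_r(\pi_0)\lesssim r^{3/2+\alpha}$. For $j\ge1$, the divergence of $\bw_j$ is constant in $\Om_{2^jr}$. Local regularity for the Stokes system, up to the boundary, therefore yields
$$\|\nabla\pi_j\|_{L^\infty(\Om_r)}\lesssim(2^jr)^{-5/2}\|\nabla\bw_j\|\lesssim(1+j)(2^jr)^{\alpha-1}.$$
Hence $\Theta_r(\pi_j)\lesssim(1+j)2^{-3j/4}r^{3/2+\alpha}$, and we sum over $j$.
\end{proof}

Let $\cN=\cN(G)=\sup_\tau\|G\|_{L^2(\Om\times(\tau-1,\tau))}$. For both problems in \eqref{models}, the energy identity and Poincar\'e's inequality give, uniformly in $T$,
\begin{equation}\label{unif}
\|z\|_{L^\infty L^2}+\cN(\nabla z)\lesssim\cN(G).
\end{equation}

\begin{lemma}\label{decay}
For each problem in \eqref{models} there is $\alpha_0\in(0,\frac12]$ with the following property. If $G=0$ on $Q_R$ and $r\le R\le r_0$, then
$$\Theta_r(z)\lesssim(r/R)^{3/2+\alpha_0}\,\cN(G).$$
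\end{lemma}

\begin{proof}
By \eqref{unif}, we may assume that $r/R$ is small.

\vskip.1cm
\noindent\underline{Problem (I)}. We use the De Giorgi--Nash estimate, which holds up to a boundary with the homogeneous conormal condition \cite{LSU,lieb}. It states that
$$\operatorname*{osc}_{Q_{2r}}z\lesssim(r/R)^{\alpha_0}R^{-5/2}\|z\|_{L^2(Q_R)}.$$
Caccioppoli's inequality and \eqref{unif} then give the result.

\vskip.1cm
\noindent\underline{Problem (II): Commutators}. Choose smooth cutoffs $\chi_1,\chi_2,\chi_3$ supported in $B_R(x_0)$, with $|\nabla^m\chi_i|\lesssim R^{-m}$ and $\partial_{\mathbf n}\chi_i=0$ on $\Gamma$. We require that $\chi_i=1$ within distance $cR$ of the support of $\chi_{i+1}$, and that $\chi_3=1$ on $\Om_{cR}$.

For $\bu=-\cE^{-1}\nabla\varphi$, computing $\cE(\chi_i\bu)$ gives
$$[B,\chi_i]\varphi=\bu\cdot\nabla\chi_i-\nabla\cdot\cE^{-1}\big(\varphi\nabla\chi_i+[\cE,\chi_i]\bu\big).$$
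We have $\|\bu\|_{L^2(\Om_R)}\lesssim R\|\bu\|_{L^6}\lesssim R\|\varphi\|$. Elliptic regularity, followed by duality, therefore yields
\begin{equation}\label{comm}
\|[B,\chi_i]\varphi\|_{H^1}\lesssim R^{-1}\|\varphi\|,\qquad\|[B,\chi_i]\varphi\|\lesssim R^{-1}\|\varphi\|_{(H^1)'}.
\end{equation}
Duality also gives $\|\bu\|\lesssim\|\varphi\|_{(H^1)'}$. Multiplication by $\chi_i$ is bounded on $H^1$, uniformly in $R$, because $\|\nabla\chi_i\|_{L^3}\lesssim1$. The displacement generated by $(1-\chi_i)\varphi$ solves the homogeneous Lam\'e system near the support of $\chi_{i+1}$. Local regularity thus gives
\begin{equation}\label{offdiag}
\|\chi_2B(1-\chi_1)\varphi\|_{H^1}\lesssim R^{-2}\|\varphi\|_{(H^1)'},\qquad\|\chi_3B(1-\chi_2)\varphi\|_{H^2}\lesssim R^{-2}\|\varphi\|.
\end{equation}

\noindent\underline{Problem (II): Localization}. Let $w=Mz$. All time norms below are taken over $(t_0-R^2,t_0)$. By mollifying in time, we may assume that $w$ is smooth in $t$. From \eqref{unif} and the equation,
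$$\|w\|_{L^\infty L^2}+\|w\|_{L^2H^1}+\|w_t\|_{L^2(H^1)'}\lesssim\cN.$$
Let $\tau_1,\tau_2$ be cutoffs in time that vanish near $t_0-R^2$ and satisfy $|\tau_i'|\lesssim R^{-2}$. We take $\tau_1=1$ on the support of $\tau_2$, and $\tau_2=1$ for $t>t_0-R^2/4$. Then $w_i=\tau_i\chi_iw$ satisfies the Neumann condition, and
$$[Bw_i]_t-\Delta w_i=g_i:=\tau_i'B(\chi_iw)+\tau_i[B,\chi_i]w_t-\tau_i(2\nabla\chi_i\cdot\nabla w+w\Delta\chi_i).$$
The operator $-M\Delta$, with the Neumann condition, is positive and self-adjoint on $L^2_0(\Om)$ for the inner product $(B\cdot,\cdot)$. Its form domain is $V$, and $M$ preserves $V$. The usual energy estimates for such an operator give
\begin{gather*}
\|\partial_t\cP w_i\|_{L^2L^2}+\|\cP w_i\|_{L^2H^2}+\|\cP w_i\|_{L^\infty H^1}\lesssim\|g_i\|_{L^2L^2},\\
\|\cP w_i\|_{L^\infty H^2}\lesssim\|g_i\|_{L^2H^1}.
\end{gather*}
The spatial mean of $w_i$ is $O(\cN)$, and its time derivative is $O(\cN)$ in $L^2$.

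By \eqref{comm}, $\|g_1\|_{L^2L^2}\lesssim R^{-1}\cN$. Hence
\begin{equation}\label{w1}
\|\partial_tw_1\|_{L^2L^2}+\|w_1\|_{L^2H^2}+\|w_1\|_{L^\infty H^1}\lesssim R^{-1}\cN.
\end{equation}
In $g_2$ we may replace $w$ by $w_1$ everywhere except in the commutator. On the support of $\tau_2$, that term is
$$[B,\chi_2]w_t=[B,\chi_2]\partial_tw_1-\chi_2B(1-\chi_1)w_t.$$
Estimates \eqref{comm}--\eqref{w1} now give $\|g_2\|_{L^2H^1}\lesssim R^{-2}\cN$. Therefore $\|w_2\|_{L^\infty H^2}\lesssim R^{-2}\cN$.

On $Q_{cR}$ we have $z=Bw_2+\chi_3B(1-\chi_2)w$. By \eqref{offdiag} and Sobolev's inequality, $\|\nabla z(t)\|_{L^6(\Om_{cR})}\lesssim R^{-2}\cN$ for these times. It follows that $\Theta_r(z)\lesssim(r/R)^2\cN$, which is the assertion with $\alpha_0=1/2$.
\end{proof}

\begin{proposition}\label{linear}
For each problem in \eqref{models} and $0<\alpha\le\alpha_0/2$, we have $\|z\|_\cX\le C\|G\|_\cY$, with $C$ independent of $\alpha$ and $T$.
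\end{proposition}

\begin{proof}
Fix $Q_r$. Split $G$ into its restrictions to $Q_r$, to the sets $Q_{2^{j+1}r}\setminus Q_{2^jr}$ with $2^{j+1}r\le r_0$, and to the remaining set. Apply \eqref{unif} to the first piece and Lemma \ref{decay} to the others. For the last piece, use $\cN(G)\lesssim\|G\|_\cY$. This gives
$$\Theta_r(z)\lesssim\sum_{j\ge0}2^{-j(3/2+\alpha_0)}(2^jr)^{3/2+\alpha}\|G\|_\cY\lesssim r^{3/2+\alpha}\|G\|_\cY,$$
as required.
\end{proof}

\subsection{H\"older Continuity}

Let $(\bu,p)$ be any weak solution, and put $A=k(x,\zeta)$. Let $z_0=d_0-\phi(0)$ and $\alpha=\min\{\alpha_0/2,\,1-5/\nu\}$. By \eqref{reduced}, the function $z=Bp-z_0$ solves
\begin{equation}\label{lin}
z_t=\nabla\cdot[A\nabla Mz+G_0],\qquad z(0)=0,\qquad G_0=G+A\nabla Mz_0\in L^\nu\subset\cY.
\end{equation}
The flux can be written in two ways:
$$A\nabla Mz=A\nabla z+\theta A\nabla\cT z=\nabla Mz+(A-I)\nabla Mz.$$
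By Lemma \ref{Tbound}, the two perturbation terms define operators from $\cX$ to $\cY$ of norm at most $C(\Om)\Lambda\theta$ and $C(\Om)(\Lambda-1)$, respectively. By Proposition \ref{linear}, we can choose $\theta_0$ and $\Lambda_0$ so that, under either condition in \eqref{small}, the contraction principle gives a solution of \eqref{lin} in $\cX$.

Weak solutions of the linear problem are unique by \eqref{energy}, so this solution is $z$. Since $p=Mz+Mz_0$, Lemma \ref{Tbound} shows that
\begin{equation}\label{morrey}
p,\ Bp\in L^\infty(0,T;C^\alpha(\overline\Om)),\qquad\int_{Q_r}|\nabla p|^2\lesssim r^{3+2\alpha}.
\end{equation}
Both $p$ and $Bp$ also belong to $H^1(0,T;V')\subset C^{1/2}([0,T];V')$. By interpolation, they are H\"older continuous in space-time. So is $\zeta=Bp+\phi$. This proves (i).

\subsection{Uniqueness and Strong Solutions}

From here on, constants may depend on the solution. The second bound in \eqref{morrey} takes the place of a bounded pressure gradient.

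\begin{lemma}\label{stab}
Let $p$ satisfy \eqref{morrey}. Let $v\in L^2(0,T;V)$ be bounded, and suppose that
$$v_t=\nabla\cdot[A\nabla Mv+G],\qquad v(0)=0,\qquad|G|\le L|v||\nabla p|+g.$$
Then $\|v\|_{L^\infty L^2}+\|v\|_{L^2H^1}\le C\|g\|_{L^2L^2}$, where $C$ does not depend on $v$ or $g$.
\end{lemma}

\begin{proof}
Let $J=A\nabla Mv+G$. All integrals below are over $\Om\times(0,t_1)$, unless indicated otherwise. By \eqref{energy},
\begin{equation}\label{en2}
\|v(t_1)\|^2+\iint\big(|\nabla v|^2+|J|^2\big)\lesssim\iint v^2|\nabla p|^2+\iint g^2.
\end{equation}
Let $v_r(x,t)$ be the mean of $v$ over the cylinder $Q_r$ based at $(x,t)$. Since $v_t=\nabla\cdot J$, the parabolic Poincar\'e inequality gives
$$|v_{r/2}-v_r|^2\lesssim r^{-3}\int_{Q_r}\big(|\nabla v|^2+|J|^2\big).$$
We also have $|v_r|^2\lesssim r^{-5}\int_{Q_r}v^2$. Multiply these inequalities by $|\nabla p(x,t)|^2$ and integrate, using Fubini's theorem and \eqref{morrey}. Since $v_r\to v$ a.e., summation over the scales $2^{-j}r$ yields
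$$\iint v^2|\nabla p|^2\lesssim r^{2\alpha}\iint\big(|\nabla v|^2+|J|^2\big)+r^{2\alpha-2}\iint v^2.$$
For small $r$, the first term on the right is absorbed in \eqref{en2}. Gr\"onwall's inequality finishes the proof.
\end{proof}

\noindent\underline{Uniqueness}. Let $k\in C^1$, and consider two weak solutions. Both dilations are bounded by (i). Their difference $v=\zeta_1-\zeta_2$ satisfies the hypotheses of Lemma \ref{stab} with
$$A=k(x,\zeta_2),\qquad G=[k(x,\zeta_1)-k(x,\zeta_2)]\nabla p_1,\qquad g=0.$$
Hence $v=0$ and $p_1-p_2=Mv=0$. This proves (ii).

\vskip.1cm
\noindent\underline{Strong Solutions}. Let the data be smooth. Take a smooth $\tau(t)$ that vanishes for $t\le\delta/2$ and equals $1$ for $t\ge\delta$. For $0<h<\delta/2$, put
$$v(t)=\tau(t)\,[Bp(t)-Bp(t-h)].$$
This function satisfies the hypotheses of Lemma \ref{stab}, with $A=k(x,\zeta(t-h))$ and $\|g\|_{L^2L^2}\lesssim h$. Indeed,
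$$|\tau|\,|k(x,\zeta(t))-k(x,\zeta(t-h))|\lesssim|v|+h.$$
The term containing $\tau'$ and the increment of $S-\phi_t$ are $O(h)$ in $L^2(0,T;V')$, so they are divergences of fields that are $O(h)$ in $L^2L^2$. Dividing by $h$ and letting $h\to0$, we obtain
$$[Bp]_t\in L^\infty(\delta,T;L^2)\cap L^2(\delta,T;H^1).$$
The same then holds for $\zeta_t$ and $p_t$.

For a.e.~$t>\delta$, the pressure solves the conormal problem
$$-\nabla\cdot[k(x,\zeta)\nabla p]=S-\zeta_t.$$
The coefficients are uniformly H\"older continuous, and the right side is bounded in $L^2\subset(W^{1,6/5})'$. Hence $p(t)$ is bounded in $W^{1,6}$. So are $\zeta=Bp+\phi$ and $k(x,\zeta)$. With coefficients in $W^{1,6}$, elliptic regularity gives
$$\|p(t)\|_{H^2}\lesssim1+\|\zeta_t(t)\|,\qquad\|p(t)\|_{W^{2,6}}\lesssim1+\|\zeta_t(t)\|_{L^6}.$$
This proves (iii), and completes the proof of Theorem \ref{th:reg}.\qed

\end{document}
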